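\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*),itemsep=0em}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cs}{c\sigma}
\newcommand{\cshat}{\widehat{c\sigma}}
\newcommand{\shat}{\widehat{\sigma}}
\newcommand{\rhat}{\widehat{\rho}}
\newcommand{\nrm}{\mathrm{nrm}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
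\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spann}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Singularities of concise secant varieties beyond rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jagie{\l}{\l}a and Jelisiejew proved that the $r$-th concise secant variety of a Segre embedding is Gorenstein and terminal for $r\le 4$, and they resolved its singularities. We show that the exact range of these two properties is $r\le5$. For any number of factors, we determine all singularities of the fifth concise secant variety and resolve them by two blow-ups with smooth centres. For every $r\ge6$, under a weak assumption on the format, the concise secant variety is not even $\mathbb{Q}$-Gorenstein.

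As an application, the normalised cone over the fifth secant variety of any product of three projective spaces has rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and let $\sigma_r$ be the $r$-th secant variety of the Segre embedding
\[
\PP V_1\times\dots\times\PP V_d\hookrightarrow\PP(V_1\otimes\dots\otimes V_d).
\]
Its affine cone $\shat_r$ consists of the tensors of border rank at most $r$. Jagie{\l}{\l}a and Jelisiejew~\cite{JJ} constructed a projective variety $\cs_r$, the \emph{concise secant variety}, with a surjection $\rho\colon\cs_r\to\sigma_r$. The map $\rho$ is birational when a general tensor of rank $r$ has a unique decomposition, for instance when $\dim V_i\ge r$ for all $i$.

Their main result on singularities~\cite[Theorem~1.1 and \S3.6.1]{JJ} is that $\cs_r$ is smooth for $r\le3$, while $\cs_4$ is Gorenstein, terminal, and resolved by one blow-up. They announce, without proof, a similar description for $r=5$, including smoothness at the $1$-degenerate tensors. In the other direction, Ga{\l}\k{a}zka and Micha{\l}ek~\cite{GM} recently found a non-Gorenstein point on the smoothable component of $\Hilb_{10}(\mathbb{A}^9)$. Through the smooth equivalences of~\cite{JJ}, this gives non-Gorenstein points of $\cs_r$ for $r\ge10$ in large formats. In this article we settle the remaining values $5\le r\le9$.

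We work over $\CC$. We assume $\dim V_i\ge2$ for all $i$. When discussing $\cs_r$ we also assume $r\le\prod_{i\ge2}\dim V_i$, since otherwise $\cs_r$ is empty.

\subsection{Resolutions of singularities}

Two pointed varieties are \emph{smoothly equivalent} if a third one maps smoothly to both. Let $Y_4\subseteq\CC^{15}$ be the affine cone over $\Gr(2,6)$, and let
\[
Y_5=(\CC^4\otimes\Lambda^2\CC^5)/\!/\SL_5 .
\]
We will see that $Y_5$ is a $16$-dimensional cone in $\CC^{36}$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be arbitrary.
\begin{enumerate}
\item\label{it:five} Every singular point of $\cs_5$ is smoothly equivalent to the vertex of $Y_4$ or to the vertex of $Y_5$. The variety $\cs_5$ is normal and Gorenstein, with terminal (hence rational) singularities.
\item\label{it:res} The points of type $Y_5$ form a smooth closed subset of $\cs_5$. Its blow-up has smooth singular locus, and blowing up that locus gives a smooth variety. The two centres, when nonempty, have codimensions $16$ and $9$. If $\rho$ is birational, this resolves the singularities of $\sigma_5$.
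\item\label{it:six} Let $r\ge6$ and assume $\dim V_j\ge3$ for some $j\ge2$. Then $\cs_r$ has a point smoothly equivalent to the vertex of the cone over $\PP^1\times\PP^6\subseteq\PP^{13}$. At this point $\cs_r$ is normal but not $\mathbb{Q}$-Gorenstein.
\end{enumerate}
In particular, if $\dim V_j\ge3$ for some $j\ge2$, then
\[
\cs_r\text{ is Gorenstein}\iff\cs_r\text{ is terminal}\iff r\le5 .
\]
\end{theorem}

The proof is completed in \S\ref{ssec:proof}. None of our arguments uses a computer.

\subsection{Birational geometry for $r=5$}

For three factors, $\sigma_3$ is arithmetically Cohen--Macaulay by Landsberg and Weyman~\cite{LW}. By~\cite[Theorem~1.2]{JJ}, the normalisation of $\sigma_4(\PP^3\times\PP^3\times\PP^3)$ has rational singularities and is arithmetically Gorenstein. Theorem~\ref{thm:main} lets us extend the latter result to the next secant variety.

\begin{theorem}\label{thm:three}
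Let $d=3$. For all $V_1,V_2,V_3$, the normalisation of $\shat_5$ has rational singularities, so it is Cohen--Macaulay. If $\dim V_i=4$ for all $i$, then it is Gorenstein, and the anticanonical sheaf of the normalisation of $\sigma_5$ is $\OO(20)$.
\end{theorem}

One has to normalise here: B\"urgisser and Ikenmeyer~\cite[Corollary~7.2]{BI} showed that $\shat_5$ is not normal in format $5\times5\times5$.

\subsection{Overview of the argument}

\begin{enumerate}
\item A tensor of minimal border rank $r$ is generic on all but at most $r-2$ coordinates (\S\ref{sec:equiv}). Hence the singularities stabilise as $d$ grows, and the case $r=5$ reduces to $d=3$.
\item The cone of commutative algebras of degree five is isomorphic to $Y_5$ (\S\ref{sec:algebras}). The construction of quintic algebras from four alternating forms is due to Kable--Yukie and Bhargava~\cite{KY,Bha}. What we add is that the structure constants generate all invariants.
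\item A tensor with an invertible slice is a limit of Cartan subalgebras of $\mathfrak{gl}_r$. Iliev and Manivel~\cite{IM} studied the variety of these limits in detail for $r=4$. For $r=5$ we analyse its Borel-fixed points, and for $r=6$ we analyse the point given by Hankel matrices (\S\ref{sec:matrices}). The points coming from $\Hilb_5(\mathbb{A}^3)$ were described earlier by Hu~\cite{Hu}.
\item The tensors with no invertible slice were classified in~\cite{JLP}. One tangent space computation shows that they are smooth points (\S\ref{ssec:star}).
\end{enumerate}

\subsection{Open problems}

The singularity in Theorem~\ref{thm:main}\ref{it:six} is rational, and we do not decide whether $\cs_6$ is everywhere normal or Cohen--Macaulay. We also leave open the Gorenstein property for $r\ge6$ when $\dim V_2=\dots=\dim V_d=2$, and the analogue of Theorem~\ref{thm:three} for $d\ge4$.

\section{Smooth equivalences}\label{sec:equiv}

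In this section we pass from $\cs_r$ to tensors of minimal border rank, and then lower their order.

Fix $r$-dimensional spaces $W_1,\dots,W_d$ and put $G_r=\prod_i\GL(W_i)$. Let $X_{r,d}\subseteq W_1\otimes\dots\otimes W_d$ be the reduced variety of concise tensors of border rank $r$. The orbit of the unit tensor $\spann{r}$ is dense in it, so $\dim X_{r,d}=dr^2-(d-1)r$.

We use the following description from~\cite[\S\S3.3--3.6]{JJ}. The open set
\begin{equation}\label{eq:framed}
\Big\{(T,\varphi_\bullet)\in X_{r,d}\times\prod_i\Hom(W_i,V_i)\ \Big|\ \varphi_{i+1}\cdots\varphi_d(T)\text{ is $W_i$-concise for all }i\Big\}
\end{equation}
is a principal $G_r$-bundle over a variety $\cshat_r$. The restriction $\varphi_1\cdots\varphi_d(T)$ defines a projective surjection $\rhat\colon\cshat_r\to\shat_r$. The variety $\cshat_r$ is a vector bundle with fibre coordinate $\varphi_1$, and $\cs_r$ is its projectivisation. Thus, up to smooth equivalence, the singularities of $\cs_r$ are those of $X_{r,d}$ at the tensors occurring in~\eqref{eq:framed}.

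\subsection{Generic coordinates}

Put $M_i=W_i^\vee$ and view $T\in X_{r,d}$ as a multilinear form on $\prod_iM_i$. Its \emph{centroid} $\Cen_T$ consists of the tuples $a\in\prod_i\End(M_i)$ for which the form $a\cdot T:=T(\dots,am_i,\dots)$ does not depend on $i$. It is a commutative unital algebra acting faithfully on each $M_i$; see~\cite[Theorem~1.11]{JLP}, whose proof works for all $d\ge3$.

A limit of centroids of unit tensors gives an $r$-dimensional unital subalgebra $A\subseteq\Cen_T$. Fix one. We call the coordinate $i$ \emph{generic} if $M_i$ is a cyclic $A$-module. For $d=3$, we have $M_i=Au$ exactly when the bilinear form $T(u)$ is nondegenerate.

Let $X^\circ_{r,d}$ be the open subset where $\dim\Cen_T=r$. Over it, the centroids form a bundle of commutative algebras which commutes with base change. A tensor with a generic coordinate lies in $X^\circ_{r,d}$, because then $\Cen_T$ embeds into $\End_A(A)=A$.

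The next lemma is a Segre counterpart of the known fact that forms of high degree and minimal border rank come from Gorenstein algebras~\cite{BB,FOS}.

\begin{lemma}\label{lem:generic}
Let $r\ge2$. Every $T\in X_{r,d}$ has at most $r-2$ nongeneric coordinates.
\end{lemma}

\begin{proof}
For $u=(u_1,\dots,u_d)\in\prod_iM_i$ and $0\le i\le d$, let $I_i(u)\subseteq A$ be the ideal of those $a$ for which $a\cdot T$ vanishes on
\[
M_1\times\dots\times M_i\times Au_{i+1}\times\dots\times Au_d .
\]
Then $I_0(u)\supseteq\dots\supseteq I_d(u)=0$, and the dimensions are constant for general $u$.

Suppose that $I_{i-1}(u)=I_i(u)$ for general $u$. Fix a general $u_i$ and let $au_i=0$. Then $a\in I_{i-1}(u)=I_i(u)$ for a general choice of the other $u_j$. Hence $a\cdot T=0$ and $a=0$. So $\dim Au_i=r$ and $i$ is generic. Every nongeneric coordinate therefore gives a strict inclusion in the chain.

It remains to see that $\dim I_0(u)\le r-2$ for general $u$. This ideal is proper, since $T(u)\ne0$. If it had codimension one, then one of the finitely many maximal ideals of $A$ would equal $I_0(u)$ for a dense set of $u$. That ideal would annihilate $T$, so it would be zero, contrary to $r\ge2$.
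\end{proof}

\subsection{Three reductions}

For an $r$-dimensional space $M$, let $R_r\subseteq\Gr(r,\End M)$ be the closure of the set of conjugates of the diagonal algebra. This is the \emph{variety of reductions} of~\cite{IM}. It has dimension $r(r-1)$. The following equivalences are variants of those in~\cite{LM,JLP,JJ}; we prove the forms we need.

\begin{lemma}\label{lem:equiv}
\begin{enumerate}
\item\label{it:contract} Let $d\ge4$ and $0\ne u\in M_d$. Consider the tensors $T$ such that $S=T(u)$ lies in $X^\circ_{r,d-1}$ and $T$ maps $M_d$ isomorphically onto $\Cen_S\cdot S$. They form an open subset of $X^\circ_{r,d}$, which is smooth and surjective over $X^\circ_{r,d-1}$.

If $T\in X_{r,d}$ and $M_d=Au$, then $T(u)\in X_{r,d-1}$. If moreover $\dim\Cen_{T(u)}=r$, then $T$ lies in the above open subset.
\item\label{it:matrices} Let $0\ne u\in M_1$. The tensors in $X_{r,3}$ with $T(u)$ nondegenerate map smoothly onto $R_r$. Those over $A\in R_r$ are isomorphic to the multiplication tensor $A\times M\times M^\vee\to\CC$.
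\item\label{it:sum} For $r=r'+r''$, direct sum induces an \'etale map
\[
G_r\times^{G_{r'}\times G_{r''}}\big(X^\circ_{r',d}\times X^\circ_{r'',d}\big)\to X^\circ_{r,d}.
\]
Its image consists of the tensors whose centroid is a product of algebras of degrees $r'$ and $r''$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:contract} These tensors form a locally closed subvariety of $W_1\otimes\dots\otimes W_d$, which is open in an affine bundle of rank $r(r-1)$ over $X^\circ_{r,d-1}$. Its dimension is thus $\dim X_{r,d}$. Its members are concise with centroid $\Cen_S$, and the general one is a unit tensor. Hence it is open in $X^\circ_{r,d}$.

If $M_d=Au$, then $T(au)=a\cdot T(u)$ for all $a\in A$. This shows that $T(u)$ is concise and gives the last assertion.

\ref{it:matrices} A point $A\in R_r$, an isomorphism $M_1\to A$ sending $u$ to $1$, and a perfect pairing of $M=M_2$ with $M_3$ determine a tensor, and they can be recovered from it. The resulting locally closed subvariety has dimension $2r(r-1)+r^2=\dim X_{r,3}$. We conclude as in~\ref{it:contract}.

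\ref{it:sum} The pairs $(T,e)$, where $e\in\Cen_T$ is an idempotent with $\dim e\Cen_T=r'$, form a scheme \'etale over $X^\circ_{r,d}$. So this scheme is reduced and unit tensors are dense in it. In particular $e$ has rank $r'$ on every $M_i$. The scheme is therefore a homogeneous bundle over $G_r/(G_{r'}\times G_{r''})$. Its fibre is $X^\circ_{r',d}\times X^\circ_{r'',d}$, because the centroid of a direct sum is the product of the centroids.
\end{proof}

\begin{corollary}[Stabilisation]
For fixed $r\ge2$, the smooth equivalence classes of singularities occurring on $X_{r,d}$ are the same for all $d\ge\max(3,r-1)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:generic}, in this range every tensor has a generic coordinate, so $X_{r,d}=X^\circ_{r,d}$. Apply Lemma~\ref{lem:equiv}\ref{it:contract}.
\end{proof}

\section{Algebras of degree five}\label{sec:algebras}

In this section we identify the worst singularity of $\cs_5$.

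Let $r\ge3$ and $\dim V=r-1$. Consider commutative algebra structures on $\CC\oplus V$ with unit $1$, for which $V$ is the space of elements of trace zero. Write $xy=q(x,y)+c(x,y)$ for $x,y\in V$, and put $c_x=c(x,-)$. Taking traces gives
\[
\tr c_x=0,\qquad (r-2)\,q(x,y)=\tr(c_xc_y).
\]
So the structure is determined by $c$, which lies in the irreducible $\GL(V)$-module of traceless maps $S^2V\to V$.

Let $Y_r$ be the closure of the orbit of the algebra $\CC^r$ in this module. It is a cone of dimension $(r-1)^2$, whose vertex is the algebra with $V^2=0$. For $0\ne m\in M$, transporting the multiplication along $a\mapsto am$ gives
\begin{equation}\label{eq:cyclic}
\{A\in R_r\mid Am=M\}\simeq Y_r\times\mathbb{A}^{r-1},
\end{equation}
where the second factor records the traceless hyperplane. We have $Y_3=\mathbb{A}^4$, and $Y_4$ is the cone over $\Gr(2,6)$ by Katz~\cite{Katz}; see also~\cite{IM}. We now show that $Y_5$ is the quotient named in the introduction.

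Let $\dim V=4$ and $\dim W=5$. Let $P=\Sym(V\otimes\Lambda^2W)$ be the ring of functions on quadruples of alternating forms on $W$. Write $[\alpha;\beta]$ for $S_\alpha V\otimes S_\beta W$.

\begin{proposition}\label{prop:fft}
The algebra $P^{\SL(W)}$ is generated by its part of degree five, which is the irreducible module $J=[311;22222]$.
\end{proposition}

\begin{proof}
We apply the Kempf--Lascoux--Weyman technique~\cite[Theorems~5.1.2 and~5.4.1]{Wey} twice. It says the following. Let $0\to\xi\to P_1\otimes\OO\to\eta\to0$ be a sequence of homogeneous bundles on a Grassmannian, let $L$ be a homogeneous line bundle, and put
\[
F_i=\bigoplus_jH^j(\Lambda^{i+j}\xi\otimes L)\otimes P(-i-j).
\]
If $F_i=0$ for $i<0$, then these are the terms of an equivariant minimal free resolution of $H^0(\Sym\eta\otimes L)$. Set
\[
H_4=[1111;22220],\quad H_5=[2111;32221],\quad H_6=[2211;42222]\oplus[3111;33222].
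\]

\emph{First resolution.} On $\Gr(3,W)$, with tautological subbundle $\mathcal{R}$, take $\xi=V\otimes\Lambda^2\mathcal{R}$ and $L=\OO$. The module $N=H^0(\Sym\eta)$ is the ring of functions on pairs consisting of a three-dimensional subspace and a quadruple of forms vanishing on it. These pairs depend on $34<40$ parameters, so $N$ is a torsion $P$-module. A one-parameter subgroup of $\SL(W)$ with weights $\pm(-2,-2,-2,3,3)$ contracts such a quadruple to zero. Hence $I=\ker(P\to N)$ contains all invariants of positive degree.

The exterior algebra of $\xi$ is the sum of the bundles $S_{\lambda'}V\otimes S_\mu\mathcal{R}$, where $4\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ and
\[
\mu=(\lambda_1+\lambda_2,\ \lambda_1+\lambda_3,\ \lambda_2+\lambda_3).
\]
By Bott's theorem, such a summand has cohomology only if the numbers $4,3,\mu_1+2,\mu_2+1,\mu_3$ are distinct. For $\lambda\ne0$ this forces $\mu_1\ge3$, hence $\mu_2\ge2$, hence $\mu_2\ge4$. Two cases remain.

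If $\mu_3\ge5$, the cohomology is $H^6$ and $|\lambda|\ge8$. If $\mu_3\le2$, the cohomology is $H^4$, with highest weight $(\mu_1-2,\mu_2-2,2,2,\mu_3)$, and $\lambda$ is one of
\[
(4),\quad(4,1),\quad(3,1,1),\quad(4,2),\quad(4,1,1).
\]
So the minimal resolution of $N$ begins with
\begin{equation}\label{eq:resN}
(H_6\oplus H_8)\otimes P\xrightarrow{\partial_2}(J\oplus H_5)\otimes P\xrightarrow{\partial_1}(\CC\oplus H_4)\otimes P .
\end{equation}
Here $J$ has degree five, $H_k$ has degree $k$, and the module $H_8$ will play no role.

\emph{Second resolution.} On $\PP W$, with tautological sequence $0\to\mathcal{L}\to W\to\mathcal{Q}\to0$, take $\xi=V\otimes\mathcal{L}\otimes\mathcal{Q}$ and $L=\det V\otimes(\det\mathcal{Q})^2$. The summands of $\Lambda^n\xi\otimes L$ have weights $(\lambda_1+2,\dots,\lambda_4+2\mid n)$ with $|\lambda|=n$. If such a summand has $H^j\ne0$ with $j\ge1$, then Bott's theorem gives $n-j\ge\lambda_{5-j}+3\ge3$. Thus only $H^0$ contributes to $F_i$ for $i\le2$. After shifting degrees by four, we get an exact sequence with minimal maps
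\begin{equation}\label{eq:resC}
H_6\otimes P\to H_5\otimes P\xrightarrow{\delta}H_4\otimes P .
\end{equation}

\emph{Comparison.} By Pieri's rule, the component $J\to H_4\otimes P_1$ of $\partial_1$ vanishes. By minimality, $\partial_1$ embeds $J$ into $P_5$. The component $H_5\to H_4\otimes P_1$ is nonzero because $N$ is torsion, so by Pieri's rule it equals $\delta$ up to a scalar. Therefore
\[
I=JP+\partial_1(\ker\delta).
\]
By~\eqref{eq:resC}, the module $\ker\delta$ is generated by its part of degree six, which has dimension $\dim H_6$.

The multiplication $J\otimes P_1\to P$ is injective. Indeed, its kernel has the form $K\otimes\Lambda^2W$ with $K\subseteq J\otimes V$. A nonzero element of $K$ would be a linear relation among the four generic forms with coefficients in $P$, which is impossible.

Since $\partial_1\partial_2=0$, it follows that the component $H_6\to(\ker\delta)_6$ of $\partial_2$ is injective, hence bijective. Using $\partial_1\partial_2=0$ again, we get $\partial_1((\ker\delta)_6)\subseteq JP$. Thus $I=JP$. The Reynolds operator and induction on the degree show that $J$ generates the invariants.
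\end{proof}

\begin{corollary}\label{cor:Y5}
We have $Y_5\simeq\Spec P^{\SL(W)}$. In particular, $Y_5$ is factorial and Gorenstein, with rational singularities.
\end{corollary}

\begin{proof}
We recall the quintic algebra of~\cite{KY,Bha}, constructing it in the manner of Wood~\cite{Wood}. On $\Spec P\times\PP V$ there is a skew $5\times5$ matrix of bidegree $(1,1)$. Its Pfaffians define a subscheme $\mathcal{Z}$ of codimension three, with resolution
\[
0\to\OO(-5,-5)\to\OO(-3,-3)^5\to\OO(-2,-2)^5\to\OO\to\OO_{\mathcal{Z}}\to0 .
\]
Hence $H^0(\OO_{\mathcal{Z}})$ is an extension of $H^3(\PP V,\OO(-5))\otimes P(-5)$ by $P$, and the trace splits it. So it is a free graded $P$-algebra of rank five, whose traceless part is $V\otimes P(-5)$, equivariantly for $\SL(V)\times\SL(W)$.

Its general fibre is the algebra of five reduced points, a linear section of $\Gr(2,5)$. The structure constants $c$ therefore define a dominant map $\Spec P\to Y_5$. They are invariants of degree five and span a nonzero $\SL(V)$-module, which must be $J$. By Proposition~\ref{prop:fft}, $\CC[Y_5]=P^{\SL(W)}$.

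This ring is factorial since $\SL(W)$ is connected and semisimple. It has rational singularities by Boutot's theorem~\cite{Bou}, which states that this property passes to subrings that are direct summands. A factorial Cohen--Macaulay algebra is Gorenstein.
\end{proof}

\section{Commutative algebras of matrices}\label{sec:matrices}

In this section we describe all singularities of $R_5$ and one singularity of $R_6$. We call a point \emph{mild} if it is smooth or smoothly equivalent to the vertex of $Y_4$. Mild points form an open set.

\subsection{Charts}\label{ssec:charts}

Write $M=U\oplus Q$ and $\mathfrak{sl}(M)=\fg_1\oplus\fg_0\oplus\fg_{-1}$, where $\fg_1=\Hom(U,Q)$ and $\fg_{-1}=\Hom(Q,U)$. Let $R^\circ\subseteq R_r$ be the open set of those $A$ for which the projection $A/\CC\to\fg_1$ is injective. Its image $E$ defines a map
\[
\pi\colon R^\circ\to\Gamma:=\Gr(r-1,\fg_1).
\]
The traceless part of $A$ is the graph of a map $\psi_1+\psi_2\colon E\to\fg_0\oplus\fg_{-1}$. So $R^\circ$ is closed in a vector bundle $\cN_1\oplus\cN_2$ over $\Gamma$. Conjugation by the torus rescaling $Q$ preserves $R^\circ$ and acts with weights $1$ and $2$. Hence $\cS=\pi_*\OO_{R^\circ}$ is graded, and every nonempty fibre contains its \emph{vertex} $\CC\oplus E$.

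Let $\psi_1+\psi_2$ be a tangent vector to the scheme-theoretic fibre at its vertex. Over $\CC[\eps]/(\eps^2)$, the identity and the elements $a+\eps\psi_1(a)+\eps\psi_2(a)$ span a commutative algebra. Thus for $a,b\in E$
\begin{align}
c(a,b):=\psi_1(a)b+a\psi_1(b)&\in E,\qquad c(a,b)=c(b,a),\label{eq:one}\\
\psi_2(a)b+a\psi_2(b)&\in\CC\cdot\mathrm{id}.\label{eq:two}
\end{align}
We call $c$ \emph{trivial} if $c(a,b)=\lambda(a)b+\lambda(b)a$ for some $\lambda\in E^\vee$. We call $E$ \emph{nondegenerate} if its elements have no common kernel in $U$ and $EU=Q$.

\begin{lemma}\label{lem:tangent}
Let $E\subseteq\Hom(U,Q)$ have dimension at least two and no common kernel.
\begin{enumerate}
\item\label{it:wtwo} A linear map $\psi_2\colon E\to\Hom(Q,U)$ satisfying~\eqref{eq:two} is zero.
\item\label{it:wone} Assume also $EU=Q$. If a linear map $\psi_1\colon E\to\End U\oplus\End Q$ gives the trivial $c$ associated to $\lambda$, then $\psi_1(a)=[h,a]+\lambda(a)\,\mathrm{id}$ for some $h\in\Hom(Q,U)$.
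\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:wtwo} Write $\psi_2(a)b=q(a,b)\,\mathrm{id}_U$ and $a\psi_2(b)=q(a,b)\,\mathrm{id}_Q$. Then $q(a,b)b'=b'\psi_2(a)b=q(b',a)b$. Taking $b'$ independent of $b$ gives $q=0$. So the image of $\psi_2(b)$ lies in the common kernel of $E$.

\ref{it:wone} Subtracting $\lambda\cdot\mathrm{id}$, we may assume $c=0$. If $\sum b_kx_k=0$ with $b_k\in E$ and $x_k\in U$, then every $a\in E$ kills $\sum\psi_1(b_k)x_k$, so this vector is zero. Hence $h(bx):=\psi_1(b)x$ defines a map $Q\to U$. We have $\psi_1(a)=ha$ on $U$, and then $c=0$ gives $\psi_1(a)=-ah$ on $Q$.
\end{proof}

By part~\ref{it:wtwo} and Nakayama's lemma, $\cS$ is generated in degree one over the locus where $E$ has no common kernel. Over this locus, \emph{the projection $R^\circ\to\cN_1$ is a closed embedding}.

The next lemma is a form of Gale duality.

\begin{lemma}\label{lem:gale}
Let $E$ be nondegenerate. The reduced algebras in $\pi^{-1}(E)$, up to conjugation by $\exp\fg_{-1}$, correspond bijectively to the unordered $r$-tuples of rank one maps which span $E$ and have sum zero. The map $\pi$ is surjective when $(\dim U,\dim Q)$ is $(2,3)$ or $(3,3)$.
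\end{lemma}

\begin{proof}
The primitive idempotents of $A$ project to such a tuple. Conversely, a tuple $(q_k\otimes\ell_k)$ gives an exact sequence $0\to U\xrightarrow{\ell}\CC^r\xrightarrow{q}Q\to0$, unique up to rescaling the coordinates of $\CC^r$. A splitting identifies $\CC^r$ with $M$ and carries the diagonal algebra into $\pi^{-1}(E)$. Two splittings differ by $\exp\fg_{-1}$.

In the two listed cases, a general $\PP E$ meets the Segre variety in a twisted cubic, respectively in six points in linearly general position. So a tuple exists and $\pi$ is dominant. The image of $\pi$ is closed, being the intersection of $R^\circ$ with the zero section.
\end{proof}

\subsection{Degree five}

Let $\dim U=2$ and $\dim Q=3$. Then $\dim R^\circ=20$, $\dim\Gamma=8$, and no $E\in\Gamma$ has a common kernel. Fix a basis $u_0,u_1$ of $U$ and a decomposition $Q=\CC q_0\oplus Q'$. Put
\[
E_{\mathrm{sq}}=\Hom(U,Q'),\qquad E_{\mathrm{hook}}=\{a\mid a(u_1)\in\CC q_0\}.
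\]

\begin{lemma}\label{lem:square}
The variety $R_5$ is smooth at $\CC\oplus E_{\mathrm{sq}}$. The general fibre of $\pi$ is a linear subspace of the fibre of $\cN_1$.
\end{lemma}

\begin{proof}
Let $\psi_1$ be tangent to the fibre at $\CC\oplus E_{\mathrm{sq}}$. For $a=q\otimes\ell$ and $b=q'\otimes\ell'$ in $E_{\mathrm{sq}}$, equation~\eqref{eq:one} gives
\[
c(a,b)\in(Q\otimes\ell'+q\otimes U^\vee)\cap(Q\otimes\ell+q'\otimes U^\vee).
\]
For general $a,b$ of rank one this intersection is $\spann{a,b}$. By continuity, $c(a,b)=\alpha(a,b)b+\alpha(b,a)a$ for all nonproportional $a,b$ of rank one. Here $\alpha$ is a section of $\OO(1,1)\boxtimes\OO$ on the complement of the diagonal in $(\PP^1\times\PP^1)^2$. The diagonal has codimension two, so $\alpha(a,b)=\lambda(a)$ with $\lambda$ linear. Thus $c$ is trivial.

On the reduced variety $R_5$, an element of $A$ has the same trace on $A$ as on $M$, since this holds for diagonal algebras. For $a+\eps\psi_1(a)$ these traces are $5\eps\lambda(a)$ and $0$. Hence $\lambda=0$.

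Now~\eqref{eq:one} shows that $\psi_1(a)$ preserves $U\oplus Q'$. By Lemma~\ref{lem:tangent}\ref{it:wone}, it acts there as $[h,a]$ with $h\in\Hom(Q',U)$. Being traceless, it sends $q_0$ into $Q'$. So $\psi_1$ is determined by $h$ and a linear map $E_{\mathrm{sq}}\to Q'$. The tangent space to the fibre has dimension at most $4+8=12$, and that of $R_5$ at most $20$.

By semicontinuity, the general fibre is a cone contained in a $12$-dimensional linear space. Its dimension is at least $12$, so it equals this space.
\end{proof}

For the hook we avoid writing equations. Instead, we move it to a decomposable algebra by a nonlinear automorphism.

\begin{lemma}\label{lem:hook}
The point $\CC\oplus E_{\mathrm{hook}}$ of $R_5$ is smoothly equivalent to the vertex of $Y_4$.
\end{lemma}

\begin{proof}
The subspaces
\[
E(b,L)=\{a\mid a(u_1)\equiv L(a(u_0))\bmod\CC b\},\qquad b\in q_0+Q',\quad L\in\Hom(Q,Q'),
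\]
form an open neighbourhood $\Gamma'\simeq\mathbb{A}^8$ of $E_{\mathrm{hook}}=E(q_0,0)$. Put $\Lambda=L|_{Q'}$. Define a commutative unital multiplication on $B=\CC\oplus Q$ by
\[
Q'\cdot Q'=0,\qquad b\cdot q=\Lambda q\ \ (q\in Q'),\qquad b^2=L(b)+\tr(\Lambda)\,b-\det\Lambda .
\]
It is associative by the Cayley--Hamilton theorem. It is smoothable, as is every algebra of degree at most seven~\cite{CEVV}.

Identify $M$ with $B\times\CC$ by $u_0=(1,0)$, $u_1=(b,1)$ and $q=(q,0)$ for $q\in Q$. The regular representation of $B\times\CC$ gives a point of $R_5$. The element $(q,0)$ projects to a map $U\to Q$ with $u_0\mapsto q$ and $u_1\mapsto L(q)$ modulo $b$. The element $(0,1)$ projects to the map $u_0\mapsto0$, $u_1\mapsto-b$. These maps span $E(b,L)$. We have thus constructed a section $s\colon\Gamma'\to R^\circ$ of $\pi$.

View $\pi^{-1}(\Gamma')$ as an irreducible closed subvariety of $\cN_1|_{\Gamma'}$. By Lemma~\ref{lem:square}, translation by $s$ preserves its general fibre, so it is an automorphism of $\pi^{-1}(\Gamma')$. It carries $\CC\oplus E_{\mathrm{hook}}$ to $s(E_{\mathrm{hook}})$, the regular representation of $(\CC\oplus Q)\times\CC$ with $Q^2=0$. By Lemma~\ref{lem:equiv}\ref{it:matrices},\ref{it:sum} and~\eqref{eq:cyclic}, that point is smoothly equivalent to the vertex of $Y_4$.
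\end{proof}

\begin{proposition}\label{prop:R5}
All points of $Y_5\setminus\{0\}$ are mild. Every point of $R_5$ is mild or smoothly equivalent to the vertex of $Y_5$.
\end{proposition}

\begin{proof}
The non-mild locus of $Y_5$ is a closed $\GL(V)$-stable cone in an irreducible module. If it contains a nonzero point, it contains a highest weight vector. This vector is the algebra with basis $1,x,x^2,y,z$, in which $x\cdot x$ is the only nonzero product of nilpotent basis elements. Let it act on itself, and take $U=\spann{1,x}$ and $Q=\spann{x^2,y,z}$. Its image under $\pi$ is $E_{\mathrm{hook}}$, so it degenerates to $\CC\oplus E_{\mathrm{hook}}$. By Lemma~\ref{lem:hook} it is mild, a contradiction.

Let $A\in R_5$ be non-mild. Its orbit closure contains a non-mild Borel-fixed point $\CC\oplus\mathfrak{a}$, with $\mathfrak{a}\subseteq\mathfrak{sl}_5$. If a Borel-stable subspace contains a negative root vector, it contains a nonzero diagonal matrix. It then also contains a positive root vector not commuting with that matrix. So $\mathfrak{a}$ is strictly upper triangular. It is spanned by the matrix units in a Young diagram with four boxes, placed in the upper right corner.

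Up to transposition, which is an automorphism of $R_5$, the diagram is a square, a hook or a column. Lemmas~\ref{lem:square} and~\ref{lem:hook} exclude the first two. For the column, $M$ is cyclic, and this is an open condition. So $A$ or its transpose lies in a chart~\eqref{eq:cyclic}, over the vertex of $Y_5$.
\end{proof}

\subsection{Hankel matrices}

On $\PP^1$, put
\[
U=H^0(\OO(2)),\qquad Q=H^1(\OO(-4))=U^\vee,\qquad E_H=H^1(\OO(-6))=H^0(\OO(4))^\vee .
\]
Multiplication embeds $E_H$ into $\Hom(U,Q)$: a functional $a$ on quartics gives the bilinear form $(g,g')\mapsto a(gg')$ on quadrics. This is the space of $3\times3$ Hankel matrices.

\begin{proposition}\label{prop:hankel}
The point $\CC\oplus E_H$ of $R_6$ is smoothly equivalent to the vertex of the cone over $\PP^1\times\PP^6$.
\end{proposition}

\begin{proof}
We have $\dim R_6=30$ and $\dim\Gamma=20$. Restrict to the open set of nondegenerate $E$. An element $\exp h$, with $h\in\fg_{-1}$, acts on $\cN_1$ by translation by $a\mapsto[h,a]$. These translations form a subbundle of rank nine. So $R^\circ$ is an affine bundle over a $21$-dimensional cone $C\subseteq\cN_1/\fg_{-1}$. We show that, near $E_H$, the projectivisation $\PP C\to\Gamma$ is the blow-up of a smooth subvariety of codimension seven.

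\emph{Step 1: $\PP C\to\Gamma$ is birational.} A general $\PP E$ contains exactly six points of rank one, and they satisfy a unique linear relation. By Lemma~\ref{lem:gale}, exactly one point of $\PP C$ over $E$ comes from a reduced algebra. Such points form a dense open subset of $\PP C$.

\emph{Step 2: the scheme-theoretic fibre $C_{E_H}$ lies in a linear space of dimension seven.} It suffices to bound its tangent space at the vertex. By Lemma~\ref{lem:tangent}\ref{it:wone}, this space embeds into the space of maps $c$ as in~\eqref{eq:one}, modulo the trivial ones.

Let $a_t\in E_H$ be evaluation at $t\in\PP^1$. By~\eqref{eq:one}, the form $c(a_s,a_t)$ vanishes on $(g,g')$ whenever $g(t)=g'(s)=0$. For $s\ne t$, the products $gg'$ span the quartics vanishing at $s$ and $t$. Hence
\[
c(a_s,a_t)=\alpha(s,t)\,a_t+\alpha(t,s)\,a_s
\]
for a rational section $\alpha$ of $\OO(4,0)$ on $\PP^1\times\PP^1$, which determines $c$. We have $\alpha(s,t)\,a_s\wedge a_t=a_s\wedge c(a_s,a_t)$. The section $a_s\wedge a_t$ vanishes only on the diagonal, and to order one. So $\alpha$ lies in the $12$-dimensional space $H^0(\OO(5,1))$. The trivial maps form a five-dimensional subspace, which leaves at most seven dimensions.

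\emph{Step 3: the scheme-theoretic fibre of $\PP C$ over $E_H$ is $\PP^6$, and $\PP C$ is smooth along it.} Let $f$ be a nonzero binary sextic with zero scheme $Z$. The sequences
\[
0\to\CC\to H^0(\OO_Z)\to E_H\to0,\qquad 0\to U\to H^0(\OO_Z(2))\to Q\to0
\]
are compatible with multiplication. After splitting the second one, we obtain a subalgebra $A_f=H^0(\OO_Z)$ of $\End M$. It is reduced for general $f$, so it lies in $\pi^{-1}(E_H)$ for all $f$. Changing the splitting or rescaling $f$ conjugates it by $\exp\fg_{-1}$ or by the torus. It is generated by one element, so it is not conjugate to the vertex.

We get a morphism $\PP^6\to\PP C_{E_H}$. It is nonconstant, because $A_f$ is reduced for some $f$ and not for others. Hence it is finite. By Step~2, it is surjective and $\PP C_{E_H}$ is a linear $\PP^6$.

Finally, consider the pairs $(A,x)$ with $A\in R_6$ and $x$ a generator of $A$. They form an open subset of the tautological bundle over $R_6$, which is isomorphic to the open set of regular matrices $x$. So $R_6$ is smooth at every $A_f$.

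\emph{Step 4: the blow-up.} Let $\cH\subseteq\Gamma$ be the orbit of $E_H$ under $\PGL(U)\times\PGL(Q)$. The rank one points of $\PP E_H$ form the curve $\{a_t\}$, which projects onto conics in $\PP U^\vee$ and $\PP Q$. The stabiliser therefore acts faithfully on this curve and equals $\PGL_2$. So $\cH$ is smooth of dimension $13$.

Shrink $\Gamma$ around $E_H$ so that $\cH$ is closed. By Step~3 and homogeneity, the scheme-theoretic preimage $D$ of $\cH$ is a $\PP^6$-bundle over $\cH$, contained in the smooth locus of $\PP C$. It has dimension $19$, so it is a Cartier divisor. We obtain a morphism $\PP C\to\Bl_{\cH}\Gamma$.

This morphism is proper and birational, hence surjective. Over $E_H$ it is a surjection $\PP^6\to\PP^6$, hence finite. After shrinking $\Gamma$ again, it is finite and birational onto a smooth variety, so it is an isomorphism.

\emph{Step 5: the cone.} The bundles $\OO_{\PP C}(1)$ and $\OO(-D)$ both have degree one on the fibres of $D$. So they are isomorphic over a neighbourhood of $E_H$. The coordinate ring of $C$ is then a subalgebra of the Rees algebra $\bigoplus_nI_{\cH}^n$. By Step~3, its part of degree one surjects onto $H^0(\PP^6,\OO(1))$, which is the fibre of $I_{\cH}$ at $E_H$. By Nakayama's lemma, the two algebras coincide near $E_H$.

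Let $x_0,\dots,x_6$ be local equations of $\cH$. Then $C$ is cut out in $\Gamma\times\mathbb{A}^7$ by the equations $x_is_j-x_js_i$. It therefore maps smoothly to the variety of $2\times7$ matrices of rank at most one.
\end{proof}

\begin{remark}
It is asserted in~\cite[\S2.4]{IM} that the canonical sheaf of the smooth locus of $R_r$ is $\OO(-3)$ up to torsion, for all $r$. Proposition~\ref{prop:hankel} shows that this fails for $r=6$. The argument there treats the locus of nonreduced algebras as irreducible. By Lemma~\ref{lem:gale}, however, $R_6$ contains all conjugates of the algebras $\CC\oplus E$ with $E\in\Gr(5,9)$. They form a second divisor, of dimension $9+20=29$.
\end{remark}

\section{Singularities of concise secants}

\subsection{The $1$-degenerate tensors}\label{ssec:star}

A tensor in $X_{5,3}$ is \emph{$1$-degenerate} if it has no generic coordinate. By~\cite[Theorem~1.7]{JLP}, up to isomorphism and permutation of the factors there are five such tensors. Their orbits in $X_{5,3}$ have codimension at least six, and all of them degenerate to the one called $T_{\OO_{54}}$. We first write this tensor symmetrically.

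For $i=1,2,3$, let $U_i$ have basis $u_i,v_i$. For $\{i,j,k\}=\{1,2,3\}$, let $Q_i\subseteq(U_j\otimes U_k)^\vee$ be the annihilator of $v_jv_k$, and put $M_i=U_i\oplus Q_i$. Let $T$ be the sum of the three evaluation forms $Q_i\times U_j\times U_k\to\CC$. Up to a change of bases, this is $T_{\OO_{54}}$; compare the matrix in~\cite[Example~2.3]{JJ}.

In the dual monomial basis of $(U_1\otimes U_2\otimes U_3)^\vee$, let $a_0$ be dual to $u_1u_2u_3$ and let $a_i$ be dual to $v_iu_ju_k$. Put $E=\spann{a_0,a_1,a_2,a_3}$. Contraction embeds $E$ into each $\Hom(U_i,Q_i)$ as a nondegenerate subspace. The map $a\mapsto au_i$ has kernel $\CC a_i$, and
\begin{equation}\label{eq:star}
a_iv_i=a_0u_i,\qquad a_lv_i=0\quad\text{for }l\ne i .
\end{equation}

\begin{proposition}\label{prop:star}
Every $1$-degenerate tensor in $X_{5,3}$ is a smooth point and lies in $X^\circ_{5,3}$.
\end{proposition}

\begin{proof}
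Both conditions are open, so it suffices to treat $T$. Give $U_i$ degree zero and $Q_i$ degree one. This grades both $\Cen_T$ and the tangent space at $T$.

The degree one part of $\Cen_T$ consists of the forms on $U_1\otimes U_2\otimes U_3$ whose contractions lie in the spaces $Q_i$. This is $E$. If $a$ has degree $-1$, then for each $i$ the form $a\cdot T$ vanishes on $U_i$. It is also supported on triples with exactly two arguments of degree one, so it is zero.

If $a$ has degree zero, then $a\otimes1-1\otimes a$ maps $U_j\otimes U_k$ into the line spanned by $v_jv_k$. An operator of this form on $\CC^2\otimes\CC^2$ never has rank one. So $a$ is the same scalar on all $U_i$, and then also on all $Q_i$. Thus $\Cen_T=\CC\oplus E$.

Let $T'$ be a tangent vector to $X_{5,3}$ at $T$, supported on triples with exactly $n$ arguments of degree one. Each $a\in E$ lifts to an element $a+\eps\psi(a)$ of the centroid of $T+\eps T'$, where $\psi$ is linear and $\psi(a)$ has degree $2-n$. With the identity, these lifts span a commutative algebra. We bound the dimension of the space of such $T'$ for each $n$.

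\emph{Case $n=0$.} The dimension is at most $8$.

\emph{Case $n=1$.} There are $36$ coordinates. The tensor $T+\eps T'$ identifies $Q_i[\eps]$ with the annihilator of a vector
\[
f_i=v_jv_k+\eps(\alpha_iu_jv_k+\beta_iv_ju_k+\gamma_iu_ju_k).
\]
The lift of $a_i$ gives a form $\tilde a_i\equiv a_i \pmod\eps$ which kills $U_l\otimes f_l$ for all $l$. Evaluating it on $v_j\otimes f_j$ gives $\tilde a_i(v_1v_2v_3)=0$. Evaluating it on $v_i\otimes f_i$ then gives $\gamma_i=0$. So the dimension is at most $33$.

\emph{Case $n=2$.} Equation~\eqref{eq:one} holds on all three $M_i$, with the same $c$. Its class modulo trivial maps depends linearly on $T'$. For any relation $\sum_lb_lx_l=0$ with $b_l\in E$ and $x_l\in U_i$, equation~\eqref{eq:one} gives
\begin{equation}\label{eq:relation}
\sum_lc(a,b_l)x_l=ax\quad\text{for all }a\in E,
\end{equation}
where $x=\sum_l\psi(b_l)x_l\in U_i$ does not depend on $a$.

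Apply~\eqref{eq:relation} to $a_iu_i=0$. By~\eqref{eq:star}, we get $c(a_i,a_i)\in\spann{a_0,a_i}$ and $c(a_l,a_i)\in\lambda_ia_l+\CC a_i$ for $l\ne i$, with scalars $\lambda_i$. Subtracting a trivial map, we may assume $\lambda_i=0$. By symmetry, $c(a_i,a_j)=0$ for distinct $i,j\ge1$. Moreover $c(a_0,a_i)=\nu_ia_i$ for some scalars $\nu_i$.

Now apply~\eqref{eq:relation} to $a_0u_i-a_iv_i=0$, and let $\mu_i$ be the coefficient of $u_i$ in $x$. Taking $a=a_j$ and $a=a_k$ gives $\nu_j=\nu_k=\mu_i$. So all the $\nu_i$ and $\mu_i$ are equal, and subtracting another trivial map makes them zero. Taking $a=a_0$ then gives $c(a_0,a_0)\in\CC a_i$ for every $i$, so $c(a_0,a_0)=0$. Only the values $c(a_i,a_i)\in\spann{a_0,a_i}$ remain, which is six parameters.

Suppose that $c$ is trivial. Adjust the lifts by scalars so that $c=0$. By Lemma~\ref{lem:tangent}\ref{it:wone}, after changing $T'$ by an element of $\bigoplus_i\Hom(Q_i,U_i)\cdot T$, we may assume $\psi=0$. Then $E$ lies in the centroid of $T'$. Hence $T'(ax,by,z)=T'(bax,y,z)=0$ for $a,b\in E$, and likewise in the other positions. So $T'=0$. The dimension is at most $6+18=24$.

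\emph{Case $n=3$.} Lemma~\ref{lem:tangent}\ref{it:wtwo} gives $\psi=0$, and $T'=0$ as above.

The total is at most $8+33+24=65=\dim X_{5,3}$.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:equiv}\ref{it:matrices} and Propositions~\ref{prop:R5} and~\ref{prop:star}, we have $X_{5,3}=X^\circ_{5,3}$, and each of its points is mild or of type $Y_5$. For $d\ge4$, every tensor in $X_{5,d}$ has a generic coordinate by Lemma~\ref{lem:generic}. Induction using Lemma~\ref{lem:equiv}\ref{it:contract} gives the same two statements for all $d$. By~\eqref{eq:framed}, this classifies the singularities of $\cs_5$. They are normal, Gorenstein and rational by Corollary~\ref{cor:Y5}. Adding unit tensors and using Lemma~\ref{lem:equiv}\ref{it:sum}, we see that no other singularities occur for $r\le4$.

The blow-up of the vertex of $Y_4$ is smooth. Its exceptional divisor has discrepancy five, because $\omega_{\Gr(2,6)}=\OO(-6)$. So mild points are terminal. A variety with only mild points has smooth singular locus and is resolved by blowing it up.

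The blow-up of the vertex of $Y_5$ is a line bundle over $\PP Y_5$, so all its points are mild by Proposition~\ref{prop:R5}. Blow-ups commute with smooth base change, and~\ref{it:res} follows.

Let $e$ be the degree of a homogeneous generator of $\omega_{Y_5}$. The exceptional divisor over the vertex has discrepancy $e-1$. Rational Gorenstein singularities are canonical, so $e\ge1$. The generator spans a one-dimensional representation of $\GL_4$, whose centre induces the grading up to sign. Hence $4$ divides $e$, and the discrepancy is positive. Since the blow-up is terminal, so is $Y_5$. This proves~\ref{it:five}.

For~\ref{it:six}, let $A=\CC\oplus E_H$ act on $M=U\oplus Q$. Let $T$ be its multiplication tensor of order $d$, with $M_1=M^\vee$, $M_j=M$ and $M_i=A$ otherwise. By Lemma~\ref{lem:equiv} and Proposition~\ref{prop:hankel}, the point $T\oplus\spann{r-6}$ of $X_{r,d}$ has the stated singularity. The cone over $\PP^1\times\PP^6$ is normal. It is not $\mathbb{Q}$-Gorenstein, since the canonical class $(-2,-7)$ is not proportional to $(1,1)$.

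It remains to check that this tensor occurs in~\eqref{eq:framed}. Choose an invertible Hankel matrix $a\in E_H$. Let $\varphi_j^\vee$ have image $U$, and let $\varphi_i^\vee$ have image $\spann{1,a}$ for $i\ne1,j$. The products of these images span $U+aU=M$, so $\varphi_2\cdots\varphi_d(T)$ is concise on the first coordinate.

Extend the maps $\varphi_i$ to the summand $\spann{r-6}$ by general vectors. This adds $r-6$ general decomposable tensors to the first flattening. As $r\le\prod_{i\ge2}\dim V_i$, that flattening has rank $r$. The conditions for $i\ge2$ hold because the image of each $\varphi_l^\vee$, $l\ge2$, generates its module over the centroid, whose action can be moved to the unrestricted first coordinate.
\end{proof}

\begin{remark}
In~\cite[\S3.6.1]{JJ} it is expected that $\cs_5$ equals the centroid abundant locus as a scheme. This fails at $A=\CC\oplus E_{\mathrm{sq}}$. Let $p$ be the projection onto $\CC q_0$ along $U\oplus Q'$, and let $0\ne\nu\in E_{\mathrm{sq}}^\vee$. Then $a\mapsto a+\eps\nu(a)p$ makes $M[\eps]$ an $A[\eps]$-module, so its multiplication tensor is tangent to the centroid abundant scheme. It is not tangent to $X_{5,3}$, because the traces on $M[\eps]$ and on $A[\eps]$ differ.
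\end{remark}

\section{Finer geometry of $\sigma_5$}

In this section $d=3$, and we prove Theorem~\ref{thm:three}. The main step is to compute the canonical bundle.

\begin{lemma}\label{lem:local}
For $3\le r\le5$, the tensors with local centroid have codimension at least two in $X_{r,3}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic} and \S\ref{ssec:star}, we may discard the $1$-degenerate tensors. So consider local algebras $(A,\fm)$ in $R_r$.

If $M$ or $M^\vee$ is cyclic, we may work in $Y_r$, which is factorial. The quadrics $q(x,y)$ of \S\ref{sec:algebras} vanish on local algebras, and they are not all proportional. A divisorial component of the local locus would thus be defined by a linear $\GL(V)$-semi-invariant. There is none, by irreducibility of the space of linear forms.

Otherwise $\dim\fm M\le r-2$ and the socle $S$ of $M$ has dimension at least two. As $\fm\subseteq\Hom(M/S,\fm M)$, we get $r-1\le(r-2)^2$, so $r\ge4$.

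If $S\not\subseteq\fm M$, then $M=M'\oplus\CC$. The faithful module $M'$ has dimension less than $\dim A$, so neither it nor its dual is cyclic. The same bound gives $r-1\le(r-3)^2$. Then $r=5$, equality holds, and $\fm$ is conjugate to $E_{\mathrm{sq}}$.

In all cases, there are subspaces $S'\subseteq S''$ of dimensions $2$ and $r-2$ with $\fm S'=0$ and $\fm M\subseteq S''$. For $r=4$ this leaves $4+3=7$ parameters, while $\dim R_4=12$.

For $r=5$ the flag depends on eight parameters. Project $\fm$ to
\[
\Hom(S''/S',S')\oplus\Hom(M/S'',S''/S').
\]
By commutativity, the image lies in one of the summands or in a line. So $\fm$ lies in one of two six-dimensional spaces, or in a five-dimensional space depending on three parameters. This gives at most $8+8=16$ parameters, while $\dim R_5=20$.
\end{proof}

\begin{proposition}\label{prop:canonical}
For $r\le5$, the bundle $\mathcal{K}_r=\omega_{X_{r,3}}\otimes\bigotimes_i(\det W_i)^{4}$ is $G_r$-equivariantly trivial.
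\end{proposition}

\begin{proof}
For $r=1$ it is trivialised by $T^3$. For $r=2$, the variety $X_{2,3}$ is open in $W_1\otimes W_2\otimes W_3$, whose determinant is $\bigotimes_i(\det W_i)^4$.

Let $r\ge3$. The stabiliser $\Gm^{2r}\rtimes\mathfrak{S}_r$ of $\spann{r}$ acts trivially on the determinant of its Lie algebra, and by signs on $\bigotimes_i\det W_i$. So $\mathcal{K}_r$ has a nowhere vanishing invariant section over the open orbit.

Pull it back along the \'etale map of Lemma~\ref{lem:equiv}\ref{it:sum} for $r=2+1+\dots+1$. The space $G_r/(G_2\times G_1^{r-2})$ has an invariant volume form. Hence the pullback of $\mathcal{K}_r$ is induced from $\mathcal{K}_2\boxtimes\mathcal{K}_1\boxtimes\dots\boxtimes\mathcal{K}_1$, and it is equivariantly trivial. The section becomes an invariant rational function on a variety with a dense orbit, so it is constant.

Thus the section has no zeros or poles on the image of this map. Outside the image, the centroid has a local factor of degree at least three, or two local factors of degree two. By Lemmas~\ref{lem:equiv}\ref{it:sum} and~\ref{lem:local}, this happens in codimension at least two. As $X_{r,3}$ is normal and Gorenstein, the section trivialises $\mathcal{K}_r$.
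\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\mathcal{W}_i$ be the bundle on $\cshat_5$ associated to $W_i$. Proposition~\ref{prop:canonical} and~\eqref{eq:framed} give
\begin{equation}\label{eq:canonical}
\omega_{\cshat_5}\simeq\bigotimes_{i=1}^3(\det\mathcal{W}_i)^{\dim V_i-4}\otimes(\det V_i)^{-5}.
\end{equation}

\emph{Format $5\times5\times5$.} Let $D_i$ be the divisor $\det\varphi_i=0$. By~\eqref{eq:canonical}, $\omega_{\cshat_5}\simeq\OO(-D_1-D_2-D_3)$. For $I\subseteq\{1,2,3\}$ put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=\cshat_5$.

The preimage of $D_I$ in~\eqref{eq:framed} is open in a product of $X_{5,3}$, affine spaces and generic determinantal hypersurfaces. So $D_I$ is irreducible with rational singularities. By adjunction, $\omega_{D_I}\simeq\OO_{D_I}(-\sum_{i\notin I}D_i)$. Tensoring together the three sequences
\[
0\to\OO(-D_i)\to\OO\to\OO_{D_i}\to0,
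\]
we obtain a filtration of $\OO_{\cshat_5}$ whose graded pieces are the sheaves $\omega_{D_I}$.

A general point of $D_I$ is an unordered tuple of five decomposable tensors such that, in each factor, any four of the five vectors are independent. Since $4+4+4\ge2\cdot5+2$, Kruskal's uniqueness theorem~\cite{Kru} shows that their sum determines them. So $\rhat$ maps each $D_I$ birationally onto its image.

Grauert--Riemenschneider vanishing gives $R^k\rhat_*\omega_{D_I}=0$ for $k>0$. By the filtration, $R^k\rhat_*\OO_{\cshat_5}=0$ for $k>0$. Since $\cshat_5$ has rational singularities, so does the normalisation of $\shat_5$.

\emph{Arbitrary formats.} Let $Z$ be the normalisation of the cone $\shat_5\subseteq W_1\otimes W_2\otimes W_3$ just treated. By Boutot's theorem, the ring
\[
B=\CC\Big[Z\times\prod_i\Hom(W_i,V_i)\Big]^{G_5}
\]
has rational singularities. By the first fundamental theorem for $\GL$, the polynomial invariants of $(T,\varphi_\bullet)$ are generated by the coordinates of $\varphi_1\varphi_2\varphi_3(T)$. Hence $B$ is a finite extension of the coordinate ring of $\shat_5\subseteq V_1\otimes V_2\otimes V_3$. The field trace makes the normalisation of that ring a direct summand of $B$. Boutot's theorem applies once more.

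\emph{Format $4\times4\times4$.} The map $\rhat$ is again birational by Kruskal's theorem. By~\eqref{eq:canonical}, $\omega_{\cshat_5}$ is trivial, with a generator of weight $\bigotimes_i(\det V_i)^{-5}$, that is, of degree $20$. Since the singularities are rational, its direct image is the canonical module of $\shat_5^{\nrm}$. This module is therefore free, with a generator of degree $20$.
\end{proof}

\end{document}
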